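# A short proof of bubble convergence for approximate harmonic maps with Morrey tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Wang proved the energy identity, the no-neck property and a large-energy $W^{2,1}$ estimate for maps from surfaces whose tension fields are bounded in a Morrey space $M^{1,\delta}$, $\delta<2$. The last two results also assume $L\log L$ control. We give a short real-variable proof. It rests on the observation that a map with small oscillation minimizes energy up to the $L^1$ norm of its tension. Uniform convergence, and convergence of gradients in $L^{2,1}$, are obtained without any $L\log L$ hypothesis.

## 1. Introduction

Let $N\subset\mathbb R^L$ be a smooth closed submanifold with second fundamental form $A$, and let $\Sigma$ be a closed Riemannian surface. A map $u\in W^{1,2}(\Sigma,N)$ has tension field $\tau\in L^1$ if
$$\Delta u+A(u)(\nabla u,\nabla u)=\tau \tag{1}$$
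weakly. The Morrey condition $\tau\in M^{1,\delta}$, with $\alpha=2-\delta\in(0,2]$, reads
$$\int_{B_r(x)}|\tau|\le\Lambda r^\alpha\quad\text{for all discs }B_r(x). \tag{2}$$
Put $q_\alpha=\frac{2-\alpha}{1-\alpha}$ if $\alpha<1$, and $q_\alpha=\infty$ otherwise. We write
$$E(u,U)=\int_U|\nabla u|^2,\qquad \|f\|_{L^{2,1}}=\int_0^\infty|\{|f|>t\}|^{1/2}\,dt .$$

**Theorem A.** *Let $u_n\in W^{1,2}(\Sigma,N)$ have tension fields $\tau_n$ satisfying (2) with fixed $\Lambda,\alpha$. Suppose $u_n\rightharpoonup u$ in $W^{1,2}$ and $\tau_n\rightharpoonup\tau$ in $L^1$.*

*(a) The limits satisfy (1) and (2), and $u\in W^{1,q}$ for all $q<q_\alpha$. If $\alpha\ne1,2$, then $u\in C^\alpha$ (meaning $C^{1,\alpha-1}$ when $\alpha>1$).*

*(b) Along a subsequence there are nonconstant smooth harmonic maps $\omega_1,\dots,\omega_m:S^2=\mathbb R^2\cup\{\infty\}\to N$, convergent points $x_n^i$, and scales $r_n^i\to0$ with*
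$$\frac{r_n^i}{r_n^j}+\frac{r_n^j}{r_n^i}+\frac{\operatorname{dist}(x_n^i,x_n^j)}{r_n^i+r_n^j}\to\infty\qquad(i\ne j), \tag{3}$$
*such that, for $\omega_n^i=\omega_i\big(\frac{\cdot-x_n^i}{r_n^i}\big)-\omega_i(\infty)$ and $R_n=u_n-u-\sum_i\omega_n^i$,*
$$\|R_n\|_{L^\infty(\Sigma)}+\|\nabla R_n\|_{L^{2,1}(\Sigma)}\to0 .$$
*In particular $R_n\to0$ in $W^{1,2}$, and $E(u_n)\to E(u)+\sum_iE(\omega_i)$.*

*(c) Pass to a subsequence along which all ratios $r_n^i/r_n^j$ converge in $[0,\infty]$. Group the indices into classes $I$ of comparable scales, choose one scale $r_n^I$ in each class, and put $c_i=\lim r_n^i/r_n^I$ for $i\in I$. With $\mu_i(t)=|\{x\in\mathbb R^2:|\nabla\omega_i|>t\}|$,*
$$\lim_n\|\nabla u_n\|_{L^{2,1}(\Sigma)}=\|\nabla u\|_{L^{2,1}(\Sigma)}+\sum_I\int_0^\infty\Big(\sum_{i\in I}c_i^2\mu_i(c_it)\Big)^{1/2}dt. \tag{4}$$
*If no two scales are comparable, the last sum is $\sum_i\|\nabla\omega_i\|_{L^{2,1}(\mathbb R^2)}$.*

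As usual, $\omega_n^i$ is written in an isothermal chart centred at $\lim x_n^i$, with conformal factor $1$ at the centre, and is multiplied by a fixed cutoff equal to $1$ near the centre.

**Theorem B.** *Let $U\subset\mathbb R^2$ be open and $K\subset U$ compact. Let $u\in W^{1,2}(U,N)$ satisfy (1), and (2) for discs in $U$. Then $\|\nabla u\|_{L^{2,1}(K)}$ is bounded in terms of $N,\alpha,\Lambda,K,U$ and $E(u,U)$. If also $\tau\in L\log L(U)$, then $u\in W^{2,1}_{\rm loc}(U)$, and $\|\nabla^2u\|_{L^1(K)}$ is bounded in terms of the same data and $\int_U|\tau|\log(2+|\tau|)$.*

### Previous results

For harmonic maps, the energy identity and the no-neck property are due to Jost [J] and Parker [P]. For tension bounded in $L^2$, see Qing [Q], Ding–Tian [DT], Wang [W1], Qing–Tian [QT] and Lin–Wang [LW]. Li–Zhu [LZ] treated $L^p$ with $p\ge6/5$, and Wang–Wei–Zhang [WWZ] all $p>1$. An $L^1$ bound is not enough [P]. Lamm–Sharp [LS] proved $W^{2,1}$ estimates under a hypothesis on the Hopf differential. Recently Li–Qi [LQ] developed a general three-circle analysis of necks, which gives energy identities once a Pohozaev-type estimate is available.

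Theorems A and B correspond to Theorems 1.2 and 1.1 of C. Wang [W2]. His proof adapts [WWZ] and is, to my knowledge, the only one in this generality. It constructs a Coulomb frame and a complex gauge on degenerating annuli, and estimates the coefficients of two Laurent series against each other. It then builds and glues holomorphic approximations of the Hopf differential, and finally decomposes the domain along a bubble tree.

### What is new

The main contribution is the proof. I keep one idea from [WWZ]: the failure of stationarity should be bounded by a power of the tension, by induction on the energy. The constructions just listed are replaced by three short arguments.

1. Small oscillation implies almost minimality, hence almost stationarity (Lemma 2).
2. A scalar differential inequality gives decay of the angular energy with an exponent greater than $1$ (Lemma 3).
3. That exponent allows one to cut off a point, which doubles the admissible energy (Proposition 5).

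No bubble tree is constructed. A gauge appears only in the standard small-energy regularity lemma on a disc. Some such input is unavoidable, since (a) contains Hélein's regularity theorem.

The conclusion is also stronger. In [W2] the $L^\infty$ and $L^{2,1}$ statements assume that $\tau_n$ is uniformly integrable in $L\log L$, and we do not.

Two assertions printed in [W2, Theorem 1.2] are false as written: $C^{2-\delta}$ regularity for $\delta=0,1$, and plain additivity of the $L^{2,1}$ norms. Section 7 gives counterexamples. Parts (a) and (c) are the corrected statements.

## 2. Preliminaries

Equation (1) keeps its form in isothermal coordinates, so we work in the plane until Section 6. On bounded sets we may decrease $\alpha$ in (2). We therefore assume $0<\alpha<1$, and fix any $q\in(2,q_\alpha)$. Constants may depend on $N,\alpha,q$.

Call $u\in W^{1,2}(U,N)$ a **$\Lambda$-map** if it solves (1) and $\tau$, extended by zero, satisfies (2). Then $u(x+r\,\cdot)$ is a $\Lambda r^\alpha$-map. Equation (1) may be tested with any function in $W^{1,2}_0\cap L^\infty$.

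We use the following elementary facts. The $L^{2,1}$ norm dominates the $L^2$ norm and is subadditive over covers. The quantity $\|\nabla v\|_{L^{2,1}}$ is scale invariant, and
$$\|f\|_{L^{2,1}(B_r)}\le Cr^{1-2/q}\|f\|_{L^q(B_r)},\qquad \|v\|_{L^\infty(\Sigma)}\le C\big(\|v\|_{L^1}+\|\nabla v\|_{L^{2,1}}\big). \tag{5}$$
Let $\Gamma$ be the fundamental solution of $\Delta$. If $f$ is supported in $B_1$ and satisfies (2), then
$$\|\nabla\Gamma*f\|_{L^q(B_1)}\le C\Lambda . \tag{6}$$
Indeed, choose $0<a<\alpha$ with $b=q-a(q-1)<2$. Then $|x|^{-a}*|f|\le C\Lambda$, and Hölder's inequality gives $(|x|^{-1}*|f|)^q\le(C\Lambda)^{q-1}\,|x|^{-b}*|f|$. Now integrate.

Besides textbook linear elliptic theory, we quote two results on a disc $B$. They are used only in Lemma 1.

* **Wente's inequality** [H, §3.1]. For $f,g\in W^{1,2}(B)$, the equation $\Delta a=\nabla^\perp f\cdot\nabla g$ has a solution $a\in W^{1,2}_0(B)$ with $\|\nabla a\|_2\le C\|\nabla f\|_2\|\nabla g\|_2$.
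* **Rivière's gauge** [R, Theorem I.4]. If $\Omega\in L^2(B,so(L)\otimes\mathbb R^2)$ has small norm, there are matrix fields $P\in W^{1,2}\cap L^\infty$ and $Q\in W^{1,2}$ with $\nabla P-P\Omega=\nabla^\perp Q$ and
$$\|\nabla P\|_2+\|\nabla Q\|_2+\|\operatorname{dist}(P,SO(L))\|_\infty\le C\|\Omega\|_2 .$$

The next lemma is standard (compare [ST]). We include the proof for completeness.

**Lemma 1.** *There is $\varepsilon_0>0$ such that every $\Lambda$-map on $B_2$ with $\|\nabla u\|_2\le\varepsilon_0$ and $\Lambda\le\varepsilon_0$ satisfies*
$$[u]_{C^\alpha(B_1)}+\|\nabla u\|_{L^q(B_1)}\le C\eta,\qquad \eta=\|\nabla u\|_{L^2(B_2)}+\Lambda .$$
*These maps form a precompact subset of $W^{1,q}(B_1)$.*

*Proof.* Let $\Pi$ be the projection onto the normal space of $N$ at $u$. Then $A(u)(\nabla u,\nabla u)=\Omega\cdot\nabla u$, where $\Omega=\Pi\nabla\Pi-(\nabla\Pi)\Pi$ is antisymmetric and $|\Omega|\le C|\nabla u|$. In Rivière's gauge,
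$$\operatorname{div}(P\nabla u)=\nabla^\perp Q\cdot\nabla u+P\tau,\qquad \operatorname{curl}(P\nabla u)=\nabla^\perp P\cdot\nabla u .$$
On $B=B_r(x)\subset B_2$ we can thus write
$$P\nabla u=\nabla a+\nabla^\perp b+\nabla\Gamma*(1_BP\tau)+h,$$
where $a,b$ are given by Wente's inequality and $h$ is harmonic. For $\kappa<1$ we have $\|h\|_{L^2(B_{\kappa r}(x))}\le\kappa\|h\|_{L^2(B)}$. With (6), rescaled, this shows that $\phi(r)=\|\nabla u\|_{L^2(B_r(x))}$ satisfies
$$\phi(\kappa r)\le C(\kappa+\varepsilon_0)\phi(r)+C\Lambda r^\alpha .$$
Choose $\kappa$ and $\varepsilon_0$ with $C(\kappa+\varepsilon_0)\le\kappa^\alpha/2$. Iteration gives $\phi(r)\le C\eta r^\alpha$, locally uniformly in $x\in B_2$. Morrey's lemma gives the Hölder bound. Also $\int_{B_r(x)}|\Delta u|\le C\eta r^\alpha$, so (6) and interior estimates for harmonic functions give the $L^q$ bound. Both bounds hold on every compact subset of $B_2$.

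Any sequence of such maps therefore has a locally uniformly convergent subsequence. Testing the difference of two equations with a cutoff times $u_n-u_k$ shows that the gradients converge in $L^2_{\rm loc}$. Interpolate with the bound for a slightly larger $q$. ∎

## 3. Two small-energy estimates

For a compactly supported Lipschitz vector field $X$, put
$$T_u(X)=\int\big(2\,\partial_iu\cdot\partial_ju-|\nabla u|^2\delta_{ij}\big)\,\partial_iX^j .$$
Formally $T_u(X)=-2\int\tau\cdot\partial_Xu$, but this integral need not exist. We estimate $T_u$ by comparing energies instead.

We fix $\varepsilon\in(0,\varepsilon_0]$ small enough for the next two proofs. The constants in them do not depend on $\varepsilon$.

**Lemma 2.** *Let $u$ be a $\Lambda$-map on $B_2$ with $E(u,B_2)\le\varepsilon^2$ and $0<\Lambda\le\varepsilon$. Then $|T_u(X)|\le C\Lambda^{1/2}\|\nabla X\|_\infty$ for all $X$ supported in $B_1$.*

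*Proof.* By Lemma 1, $|u-u(0)|\le C\varepsilon$ on $B_1$. All integrals below are over $B_1$. Let $v\in W^{1,2}(B_1,N)$ with $w=v-u\in W^{1,2}_0$, and put $J=\int|\nabla u|^2|w|^2$. Testing (1) with $(u-u(0))|w|^2$ gives
$$J\le C\varepsilon\Big(J+\int|\nabla w|^2\Big)+C\Lambda,\qquad\text{so}\qquad J\le C\varepsilon\int|\nabla w|^2+C\Lambda .$$
Since $u$ and $v$ lie in $N$, the component of $w$ normal to $N$ at $u$ is at most $C|w|^2$. Since $A$ takes normal values, testing (1) with $w$ gives
$$\begin{aligned}E(v)-E(u)&=\int|\nabla w|^2+2\int\big(A(u)(\nabla u,\nabla u)-\tau\big)\cdot w\\&\ge\int|\nabla w|^2-CJ-C\Lambda\ \ge\ -C\Lambda .\end{aligned}$$

Now let $\|\nabla X\|_\infty=1$ and $|t|\le\frac12$, and take $v=u\circ(\mathrm{id}+tX)^{-1}$. Changing variables,
$$E(v)=\int|\nabla u\,(I+t\nabla X)^{-1}|^2\det(I+t\nabla X)=E(u)-tT_u(X)+O(t^2).$$
Hence $tT_u(X)\le C(\Lambda+t^2)$. Take $t=\pm\Lambda^{1/2}$. ∎

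The comparison of $E(v)$ with $E(u)$ is modelled on the energy convexity argument of Colding–Minicozzi [CM]. The next lemma is a version for integrable tension of the classical neck inequality [P, LW].

Put $e(p,s)=E(u,B_{2s}(p)\setminus B_s(p))$, and define
$$\chi_{p,s}(x)=\min\{1,(2-|x-p|/s)_+\},\qquad Y_{p,s}(x)=\chi_{p,s}(x)\,(x-p).$$
Note that $Y_{p,s}(p)=0$ and $|\nabla Y_{p,s}|\le C$.

**Lemma 3.** *Let $\log\lambda\ge3$. Let $u$ be a $\Lambda$-map on $B_{\lambda s}(p)$ with $\Lambda(\lambda s)^\alpha\le\varepsilon$ and $E(u,B_{\lambda s}(p)\setminus B_{s/\lambda}(p))\le\varepsilon^2$. Then*
$$e(p,s)\le C\lambda^{-4/3}+C\Lambda(\lambda s)^\alpha+|T_u(Y_{p,s})| .$$

*Proof.* Use cylindrical coordinates $x=p+se^{t+i\theta}$, with $|t|\le\ell=\log\lambda-1$. A direct computation gives
$$T_u(Y_{p,s})=-\int_0^{\log2}\!\!\int_{S^1}e^t\big(|u_t|^2-|u_\theta|^2\big)\,d\theta\,dt .$$
Hence
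$$e(p,s)\le|T_u(Y_{p,s})|+4\int_0^1\!\!\int_{S^1}|u_\theta|^2 . \tag{7}$$

On the cylinder, (1) holds with a tension field $\tilde\tau$, and $g(t)=\int_{S^1}|\tilde\tau|$ satisfies $\int g\le\Lambda(\lambda s)^\alpha$. Let $\bar u(t)$ be the mean of $u(t,\cdot)$, and put $w=u-\bar u$. Lemma 1 on the discs $B_{|x-p|/2}(x)$ gives $|w|\le C\varepsilon$. Also $|\bar u'|\le C\varepsilon$, because $\|\bar u'\|_{L^2}+\|\bar u''\|_{L^1}\le C\varepsilon$. Set
$$F(t)=\int_{S^1}|w|^2,\qquad G(t)=\int_{S^1}\big(|w_t|^2+|w_\theta|^2\big).$$
Wirtinger's inequality gives $F\le G$. Since $w$ has mean zero on circles, $F''=2G+2\int_{S^1}w\cdot\Delta u$ in distributions. In particular $F\in W^{2,1}$.

In this last integral we may add to $\Delta u$ any function of $t$ alone. Extend $A$ to a bounded Lipschitz family of bilinear maps on $\mathbb R^L$, and add $A(\bar u)(\bar u',\bar u')$. Since
$$|A(u)(\nabla u,\nabla u)-A(\bar u)(\bar u',\bar u')|\le C\big(|w||\bar u'|^2+|\bar u'||\nabla w|+|\nabla w|^2\big),$$
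we obtain, with $\nu=4/3$ and $\varepsilon$ small,
$$F''\ge(2-C\varepsilon)G-g\ge\nu^2F+\tfrac19G-g .$$
Multiply by $\psi(t)=\sinh(\nu(\ell-|t|))$ and integrate by parts over $[-\ell,\ell]$:
$$\int\big(\tfrac19G-g\big)\psi\le\nu\big(F(\ell)+F(-\ell)\big)-2\nu\cosh(\nu\ell)F(0)\le C .$$
We have $\psi\le e^{\nu\ell}$ everywhere and $\psi\ge ce^{\nu\ell}$ on $[0,1]$. Thus $\int_0^1G\le Ce^{-\nu\ell}+C\int g$. Insert this in (7), using $u_\theta=w_\theta$. ∎

## 4. Almost stationarity at every energy

We need two simple covering facts.

**Lemma 4.** *If $E(u,U)\le ka$ with $k,a>0$, there is a set $Z\subset U$ of fewer than $k$ points such that every disc $B_r(x)\subset U$ with $3r\le\operatorname{dist}(x,Z)$ has energy at most $a$.*

*Proof.* Call a disc in $U$ heavy if its energy exceeds $a$. The radii of heavy discs are bounded away from zero. Choose disjoint heavy discs successively, each with radius less than twice the infimum of the radii still available. The process stops with fewer than $k$ discs. Let $Z$ be their centres. Any heavy disc $B_r(x)$ meets a chosen disc, and the first one it meets has radius less than $2r$. So $\operatorname{dist}(x,Z)<3r$. ∎

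Let $V$ be a disc and $Z$ a nonempty finite set. Vitali's lemma gives a **Whitney cover** of $V\setminus Z$. This is a family of discs
$$D_j=B_{\rho_j}(y_j),\qquad y_j\in V\setminus Z,\qquad \rho_j=\operatorname{dist}(y_j,Z)/20,$$
such that the discs $\frac12D_j$ cover $V\setminus Z$ and the discs $\frac1{10}D_j$ are disjoint. The $D_j$ have bounded overlap, and there is a subordinate partition of unity $\zeta_j$ on $V\setminus Z$ with $|\nabla\zeta_j|\le C/\rho_j$. Comparing areas shows that at most $C|Z|$ of the radii lie in any dyadic interval. Therefore
$$\sum_j\min\{\rho_j/r,\ r/\rho_j\}^\gamma\le C_\gamma|Z|\qquad\text{for all }r,\gamma>0. \tag{8}$$
We will always have $\rho_j\le1$, so in particular $\sum_j\rho_j^\gamma\le C_\gamma|Z|$.

**Proposition 5.** *For every $M$ there are $C$ and $\beta\in(0,\frac12]$ such that every $\Lambda$-map on $B_2$ with energy at most $M$ satisfies*
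$$|T_u(X)|\le C\Lambda^\beta\|\nabla X\|_\infty\qquad\text{for all }X\text{ supported in }B_1 .$$

*Proof.* Since $|T_u(X)|\le CM\|\nabla X\|_\infty$, only small $\Lambda>0$ matter. Lemma 2 is the case $M=\varepsilon^2$. We assume the statement for $M$, with exponent $\beta$, and prove it for $2M$.

By Lemma 4 there is a single point $p\in B_2$ such that all discs $B_r(x)\subset B_2$ with $3r\le|x-p|$ have energy at most $M$.

*Step 1: fields vanishing at $p$.* We claim that
$$|T_u(X)|\le C\Lambda^\beta\|\nabla X\|_\infty\quad\text{if $X$ is supported in $B_{3/2}$ and }X(p)=0. \tag{9}$$
Take a Whitney cover of $B_{3/2}\setminus\{p\}$. Each $2D_j$ lies in $B_2$ and has energy at most $M$. Since $X(p)=0$, we have $|\nabla(\zeta_jX)|\le C\|\nabla X\|_\infty$. Dominated convergence and the rescaled induction hypothesis give
$$|T_u(X)|\le\sum_j|T_u(\zeta_jX)|\le C\|\nabla X\|_\infty\sum_j(\Lambda\rho_j^\alpha)^\beta .$$
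Now (8) proves (9).

*Step 2: removing the point.* Let $X$ be supported in $B_1$ with $\|\nabla X\|_\infty=1$. By (9) we may assume $p\in B_1$.

Fix an integer $k>2M/\varepsilon^2$, and consider the $k$ numbers $\sigma=\Lambda^{\beta/9^i}$, $1\le i\le k$. For small $\Lambda$ they are all at most $\frac14$, and they satisfy $\Lambda\le\Lambda^\beta\le\sigma^9$. The $k$ annuli $B_\sigma(p)\setminus B_{\sigma^9}(p)$ are disjoint, so one of them has energy at most $\varepsilon^2$.

Apply Lemma 3 to this annulus, with $s=\sigma^5$ and $\lambda=\sigma^{-4}$. Estimating $T_u(Y_{p,s})$ by (9), we get
$$e(p,s)\le C(\sigma^{16/3}+\Lambda^\beta)\le C\sigma^{16/3}.$$
Write
$$X=\big(X-X(p)\chi_{p,s}\big)+X(p)\chi_{p,s}.$$
Both terms have gradient at most $C/s$. The first vanishes at $p$, so (9) applies to it. The gradient of the second vanishes outside $B_{2s}(p)\setminus B_s(p)$. Hence
$$|T_u(X)|\le\frac Cs\big(\Lambda^\beta+e(p,s)\big)\le C\sigma^{1/3}\le C\Lambda^{\beta/(3\cdot9^k)}. \qquad ∎$$

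## 5. Summability, and proof of Theorem B

From now on constants may also depend on the energy bound $M$.

**Proposition 6.** *Let $u$ be an $\varepsilon$-map on $B_8$ with energy at most $M$. Let $Z$ be a finite set containing $0$ and the set given by Lemma 4 for $a=\varepsilon^2$. For a Whitney cover $(D_j)$ of $B_1\setminus Z$, put $\eta_j=\|\nabla u\|_{L^2(4D_j)}+\rho_j^\alpha$. Then*
$$\rho_j^{1-2/q}\|\nabla u\|_{L^q(2D_j)}\le C\eta_j,\qquad\sum_j\eta_j^{1/2}\le C|Z| .$$

*Proof.* Each $4D_j$ has energy at most $\varepsilon^2$, so the first bound is Lemma 1.

For the second, fix $p\in B_2$. Proposition 5, rescaled to $B_{6s}(p)$, gives $|T_u(Y_{p,s})|\le Cs^{\alpha\beta}$ for $s\le1$. Choose radii $0=b_0<b_1<\dots<b_k=1$, with $k\le1+M/\varepsilon^2$, such that each $B_{b_i}(p)\setminus B_{b_{i-1}}(p)$ has energy at most $\varepsilon^2$.

For $b_{i-1}<s\le b_i$, apply Lemma 3 with $\lambda=\min\{b_i/s,\ s/b_{i-1},\ s^{-1/2}\}$. This gives
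$$e(p,s)\le C\big((s/b_i)^{4/3}+(b_{i-1}/s)^{4/3}+s^{\alpha\beta}\big).$$
If $\log\lambda<3$, the same bound follows from $e(p,s)\le M$. Summing geometric series,
$$\sum_{l\ge0}e(p,2^{-l})^{1/4}\le C. \tag{10}$$

A point $p\in Z$ nearest to $y_j$ lies in $B_2$, because $0\in Z$. The disc $4D_j$ is covered by at most two of the dyadic annuli about $p$ in (10), with radii comparable to $\rho_j$. Each annulus is used a bounded number of times. Sum (10) over $p\in Z\cap B_2$, and use (8) for the terms $\rho_j^{\alpha/2}$. ∎

**Proof of Theorem B.** Cover $K$ by small discs and rescale. It then suffices to estimate on $B_1$ a map as in Proposition 6, with $|Z|\le1+M/\varepsilon^2$. By (5),
$$\|\nabla u\|_{L^{2,1}(B_1)}\le C\sum_j\eta_j\le C .$$
Let $v=u-\Gamma*\tau$, so that $|\Delta v|\le C|\nabla u|^2$. The interior $W^{2,q/2}$ estimate on $2D_j$, together with (6), gives
$$\|\nabla^2v\|_{L^1(D_j)}\le C\big(\eta_j^2+\|\nabla v\|_{L^2(2D_j)}\big)\le C\big(\eta_j+\rho_j^{1-2/q}\big).$$
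The sum over $j$ is bounded. Since $\nabla v\in L^2$, cutting off near $Z$ shows that $\nabla^2v$ has no singular part there. So $\|\nabla^2v\|_{L^1(B_1)}\le C$. Finally, the Calderón–Zygmund $L\log L$ estimate [S, Ch. II, §6.2] gives
$$\|\nabla^2(\Gamma*\tau)\|_{L^1(B_1)}\le C\Big(1+\int|\tau|\log(2+|\tau|)\Big). \qquad ∎$$

## 6. Proof of Theorem A

### The weak limit

Pass to a subsequence along which the measures $|\nabla u_n|^2$ converge. Let $S$ be the finite set of atoms of the limit with mass at least $\varepsilon^2$. By Lemma 1, $u_n\to u$ in $W^{1,q}_{\rm loc}(\Sigma\setminus S)$. So $u$ solves (1) off $S$, and hence on $\Sigma$, because points have zero $W^{1,2}$ capacity. The bound (2) passes to weak limits. Lemma 1 on small discs now proves (a) for $\alpha<1$.

If the original exponent satisfies $\alpha\ge1$, every exponent below $1$ is admissible, so $u\in W^{1,q}$ for all finite $q$. For $1<\alpha<2$ it follows that $\int_{B_r}|\Delta u|\le Cr^\alpha$. The usual estimate for the Newtonian potential then gives $\nabla u\in C^{\alpha-1}$. This proves (a).

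### The bubbles

We select profiles in the manner of Brezis–Coron [BC]. Choose disjoint isothermal charts centred at the points of $S$. Shrink and dilate them so that each is $B_8$ and every $u_n$ is an $\varepsilon$-map there. The dilation only multiplies the coordinates $x_n^i,r_n^i$ by a constant. Take the cutoffs equal to $1$ on $B_2$.

A *frame* is a sequence $(x_n,r_n)$ in one chart, with $x_n\in B_1$ and $r_n\to0$. Two frames are *orthogonal* if they satisfy (3).

The preceding compactness argument applies to the maps $u_n(x_n+r_n\,\cdot)$, whose Morrey constants tend to $0$. A subsequence converges weakly in $W^{1,2}_{\rm loc}(\mathbb R^2)$ to a weakly harmonic map $\omega:S^2\to N$. This map is smooth, by Lemma 1 and bootstrapping. We call it a *bubble* if it is nonconstant. In that case $x_n\to0$. Also $E(\omega)>\varepsilon^2$, since otherwise Lemma 1 would give $[\omega]_{C^\alpha(B_R)}\le CR^{-\alpha}$ for all $R$.

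Suppose $\omega_1,\dots,\omega_m$ are bubbles in pairwise orthogonal frames. Then $\nabla\omega_n^i$ tends weakly to zero in $L^2$, both on $\Sigma$ and after rescaling to any frame orthogonal to its own. To see this, approximate $\nabla\omega_i$ by bounded functions with compact support. Moreover $\int\nabla u_n\cdot\nabla\omega_n^i\to E(\omega_i)$. Expanding the square gives
$$E(R_n)=E(u_n)-E(u)-\sum_iE(\omega_i)+o(1). \tag{11}$$
Thus $m\le\sup_nE(u_n)/\varepsilon^2$. Choose a subsequence and such a family with **$m$ as large as possible**.

### The remainder

Away from $S$ we have $R_n\to0$ in $W^{1,q}$. We show that $\|\nabla R_n\|_{L^{2,1}(B_1)}\to0$ in each chart.

Let $Z_n$ consist of $0$, the centres $x_n^i$ in this chart, and the set given by Lemma 4 for $u_n$ and $a=\varepsilon^2$. Its cardinality is bounded. Take a Whitney cover $(D_{n,j})$ of $B_1\setminus Z_n$, and put
$$a_{n,j}=\|\nabla R_n\|_{L^{2,1}(D_{n,j})}.$$
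Since $\omega_i$ is smooth at infinity, $|\nabla^k\omega_i(x)|\le C(1+|x|)^{-k-1}$ for $k=1,2$. Since $x_n^i\in Z_n$, on a Whitney disc of radius $\rho$ this yields
$$\rho\,|\nabla\omega_n^i|+\rho^2|\nabla^2\omega_n^i|\le C\min\{\rho/r_n^i,\ r_n^i/\rho\}. \tag{12}$$
Use Proposition 6 for $u_n$, the fact that $\nabla u\in L^q$ for $u$, and (12) for the bubbles. With (5) and (8), these give
$$\sum_ja_{n,j}^{1/2}\le C. \tag{13}$$

We claim that $\sup_ja_{n,j}\to0$. Otherwise, along a subsequence, there are Whitney discs $B_{s_n}(y_n)$ on which the norm of $\nabla R_n$ is bounded away from zero. Then $s_n\to0$, because $|y_n|\ge20s_n$ and $R_n\to0$ in $W^{1,q}$ away from $0$. So $(y_n,s_n)$ is a frame.

Rescale to this frame. The rescaled $\nabla u$ tends to zero in $L^q(B_1)$. By Lemma 1 and (12), the rescaled $\nabla R_n$ are therefore precompact in $L^q(B_1)$. Along a further subsequence, one of two cases occurs.

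* *The frame is orthogonal to all $m$ chosen frames.* By maximality of $m$, the rescaled $u_n$ converge weakly to a constant. The rescaled $\nabla\omega_n^i$ all tend weakly to zero.
* *For one index $i$, $s_n/r_n^i\to c\in(0,\infty)$ and $(y_n-x_n^i)/r_n^i\to b$.* The rescaled gradients of $u_n$ and $\omega_n^i$ have the same weak limit $\nabla[\omega_i(b+c\,\cdot)]$. The frame is orthogonal to the other chosen frames, so the other bubbles contribute zero.

In both cases the rescaled $\nabla R_n$ tend to zero weakly, hence in $L^q(B_1)$, hence in $L^{2,1}(B_1)$. This contradiction proves the claim.

By (13),
$$\|\nabla R_n\|_{L^{2,1}(B_1)}\le\sum_ja_{n,j}\le C\sup_ja_{n,j}^{1/2}\to0 .$$
Since $R_n\to0$ in $L^1$, (5) gives $R_n\to0$ uniformly. The energy identity follows from (11). This proves (b).

### The limit of the $L^{2,1}$ norms

Part (c) follows from (b) by measure theory alone. Return to charts with conformal factor $1$ at the centre. Put $f^0=\nabla u$ and $f^i=\nabla\omega_i$. Let $f_n^i=(r_n^i)^{-1}f^i((\cdot-x_n^i)/r_n^i)$, restricted to its chart. By (b),
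$$\nabla u_n=f^0+\sum_{i\ge1}f_n^i+o(1)\quad\text{in }L^{2,1}.$$
The norm of this sum and the right side of (4) are both Lipschitz functions of $(f^0,\dots,f^m)$ in $L^{2,1}$, uniformly in $n$. So in computing the limit we may assume that all $f^i$ are bounded with compact support.

By (3), terms in the same class then have disjoint supports for large $n$. Set each term equal to zero on the supports of the terms in classes of smaller scale, where $f^0$ has scale $1$. This changes it by $o(1)$ in $L^{2,1}$. All supports are now disjoint, so the distribution functions add.

Let $h_I$ be the integrand in (4), and let $h_0(t)=|\{|f^0|>t\}|^{1/2}$. The norm of the sum is then
$$\int_0^\infty\Big(h_0(t)^2+\sum_I\big(r_n^I\,h_I(r_n^It)\big)^2\Big)^{1/2}dt+o(1).$$
Up to arbitrarily small errors in $L^1$, the functions $h_0$ and $r_n^Ih_I(r_n^I\,\cdot)$ are supported in the ranges $t\asymp1$ and $t\asymp1/r_n^I$. These ranges are disjoint for large $n$. So the integral tends to $\int h_0+\sum_I\int h_I$, which is (4). ∎

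## 7. The two corrections are necessary

**Integer exponents.** Let $N=S^1$ and $u=e^{if}$, so that $|\tau|=|\Delta f|$. Take $f$ smooth away from the origin of a chart. If $f=x_1\log|x|$ near the origin, then (2) holds with $\alpha=1$, but $u$ is not Lipschitz. If $f=x_1x_2\log|x|$ there, then (2) holds with $\alpha=2$, but $u\notin C^{1,1}$. At these two exponents, Theorem A(a) still gives $C^{\alpha'}$ for every $\alpha'<\alpha$.

**Additivity of $L^{2,1}$ norms.** The identity printed in [W2] has $\sum_i\|\nabla\omega_i\|_{L^{2,1}(S^2)}$ in place of the last term of (4). Consider the harmonic maps $u_n(z)=n(z^3-1)$ from the round unit sphere to itself. Their weak limit is constant. One bubble of degree one forms at each cube root of unity, at scale $1/(3n)$, and these three bubbles exhaust the energy. Each has $|\nabla\omega_i|=2\sqrt2/(1+|z|^2)$, whose $L^{2,1}(\mathbb R^2)$ norm is $\sqrt2\,\pi^{3/2}$. By (4),
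$$\lim_n\|\nabla u_n\|_{L^{2,1}}=\sqrt6\,\pi^{3/2}<14 .$$
On the other hand, any bubble decomposition of this sequence has at least three bubbles. Each satisfies $\|\nabla\omega_i\|_{L^{2,1}}\ge\|\nabla\omega_i\|_{L^2}\ge\sqrt{8\pi}$, whether the norm is taken on $S^2$ or on $\mathbb R^2$. The sum of their norms is thus at least $3\sqrt{8\pi}>15$.

## References

[BC] H. Brezis, J.-M. Coron, *Convergence of solutions of H-systems or how to blow bubbles*, Arch. Rational Mech. Anal. 89 (1985).

[CM] T. Colding, W. Minicozzi, *Width and finite extinction time of Ricci flow*, Geom. Topol. 12 (2008).

[DT] W. Ding, G. Tian, *Energy identity for a class of approximate harmonic maps from surfaces*, Comm. Anal. Geom. 3 (1995).

[H] F. Hélein, *Harmonic Maps, Conservation Laws and Moving Frames*, 2nd ed., Cambridge University Press, 2002.

[J] J. Jost, *Two-Dimensional Geometric Variational Problems*, Wiley, 1991.

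[LQ] Y. Li, W. Qi, *Three-circle inequalities for almost harmonic functions on cylinders*, arXiv:2610.23648.

[LS] T. Lamm, B. Sharp, *Global estimates and energy identities for elliptic systems with antisymmetric potentials*, arXiv:1404.7709.

[LW] F. Lin, C. Wang, *Energy identity of harmonic map flows from surfaces at finite singular time*, Calc. Var. PDE 6 (1998).

[LZ] J. Li, X. Zhu, *Energy identity for the maps from a surface with tension field bounded in $L^p$*, Pacific J. Math. 260 (2012).

[P] T. Parker, *Bubble tree convergence for harmonic maps*, J. Differential Geom. 44 (1996).

[Q] J. Qing, *On singularities of the heat flow for harmonic maps from surfaces into spheres*, Comm. Anal. Geom. 3 (1995).

[QT] J. Qing, G. Tian, *Bubbling of the heat flows for harmonic maps from surfaces*, Comm. Pure Appl. Math. 50 (1997).

[R] T. Rivière, *Conservation laws for conformally invariant variational problems*, Invent. Math. 168 (2007).

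[S] E. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[ST] B. Sharp, P. Topping, *Decay estimates for Rivière's equation, with applications to regularity and compactness*, Trans. Amer. Math. Soc. 365 (2013).

[W1] C. Wang, *Bubble phenomena of certain Palais–Smale sequences from surfaces to general targets*, Houston J. Math. 22 (1996).

[W2] C. Wang, *Remarks on approximate harmonic maps in dimension two*, arXiv:1604.06078.

[WWZ] W. Wang, D. Wei, Z. Zhang, *Energy identity for approximate harmonic maps from surfaces to general targets*, J. Funct. Anal. 272 (2017); arXiv:1603.00990.
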